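\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\id{\mathrm{id}}
\def\Lie{{\mathcal L}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\hI{\hat I}
\def\Conf{\mathrm{Conf}}
\def\vol{\mathrm{vol}}

\newtheorem{ede}{Definition}[section]
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ere}[ede]{Remark}
\newtheorem{ecor}[ede]{Corollary}

\title[Conformal transformations of LCK manifolds]{The full conformal group of a locally conformally K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the conformal class of a compact, strictly locally conformally K\"ahler manifold contains at most two minimal Weyl connections. Hence a subgroup of index at most two of the full conformal group preserves the Weyl connection and the Gauduchon metric, and this bound is sharp. In complex dimension at least three, we classify locally all pairs of conformally related K\"ahler metrics. It follows, without any compactness or completeness assumption, that conformal vector fields are affine unless the metric comes from a higher-dimensional form of LeBrun's hyperbolic ansatz.
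\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of real dimension $2n\ge4$, with a conformal class $c$ and a compatible integrable complex structure $J$. The pair $(c,J)$ is \emph{locally conformally K\"ahler} (LCK) if the fundamental form $\omega=g(J\cdot,\cdot)$ of each $g\in c$ satisfies
$$d\omega=\theta\wedge\omega,\qquad d\theta=0.$$
The cohomology class of the Lee form $\theta$ does not depend on $g$ and is called the \emph{Lee class}. The structure is \emph{strict} if $[\theta]\ne0$.

The lift of $c$ to the universal cover $\tilde M$ contains a K\"ahler metric for $J$, unique up to a constant. A deck transformation $\gamma$ multiplies it by $\exp(-\int_\gamma\theta)$, so its Levi-Civita connection descends to a connection $D$ on $M$, the \emph{minimal Weyl connection}. If $M$ is compact, $c$ contains a metric with co-closed Lee form, unique up to a constant \cite{gau}. This \emph{Gauduchon metric} depends only on $c$ and $D$. A metric with non-zero parallel Lee form is called \emph{Vaisman}. We call $M$ \emph{locally conformally hyperk\"ahler} (LCHK) if the K\"ahler metric of $\tilde M$ is hyperk\"ahler.

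\begin{ere}{\rm
The complex structure will be allowed to vary. By a \emph{minimal Weyl connection of $c$} we mean the minimal Weyl connection of an LCK structure $(c,J')$, for any $J'$. Compactness and strictness are assumed only where stated.}
\end{ere}

We shall compare the following groups:
\begin{itemize}
\item $\Conf(M,c)$, the full conformal group;
\item $\mathrm{Aff}(M,D)$, the group of diffeomorphisms preserving $D$;
\item $\Conf_D(M,c):=\Conf(M,c)\cap\mathrm{Aff}(M,D)$.
\end{itemize}

Moroianu and Ornea \cite{mo} proved that conformal vector fields on a compact Vaisman manifold are Killing, and are holomorphic except on LCHK and diagonal Hopf manifolds. They conjectured the same for all compact LCK manifolds. This was settled by Moroianu and Pilca \cite{mp}: on a compact LCK manifold, every conformal vector field is Killing for the Gauduchon metric, and it is holomorphic unless the K\"ahler cover is flat or hyperk\"ahler. These results concern only the identity component of $\Conf(M,c)$, and their proofs use compactness.

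Here we pass to the full group, and we also remove compactness. We prove that:
\begin{itemize}
\item On a compact strict LCK manifold, $\Conf_D(M,c)$ has index at most two in $\Conf(M,c)$ and consists of isometries of the Gauduchon metric. For $n\ge3$, every conformal transformation sends $[\theta]$ to $\pm[\theta]$, and $\Conf_D(M,c)$ is the stabilizer of $[\theta]$ (Theorem \ref{main}).
\item On a compact Vaisman manifold, every conformal transformation is an isometry (Corollary \ref{vai}).
\item On an arbitrary LCK manifold with $n\ge3$, every conformal vector field is affine, unless the local K\"ahler metrics are of the explicit \emph{hyperbolic type} of Definition \ref{hyp} on a dense open set (Theorem \ref{fields}).
\end{itemize}
Index two does occur, with transformations that do not preserve the Gauduchon metric (Remark \ref{sharp}). So do non-affine conformal fields on metrics of hyperbolic type (Remark \ref{exfields}).

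The main tool is a local classification of conformally related K\"ahler metrics for $n\ge3$ (Theorem \ref{pairs}). The closest earlier result is due to Madani, Moroianu and Pilca \cite{mmp}. They treated \emph{compact} manifolds on which one of the two structures is \emph{globally} K\"ahler, and showed that the complex structures then commute and that the metrics come from Calabi's ansatz. We start, as they do, from the action of the curvature on the second complex structure. However, their commutation theorem fails locally, and an additional family appears. For $n=2$ this family is LeBrun's hyperbolic ansatz \cite{leb}; in higher dimension it is a special case of the description of K\"ahler metrics with a Hamiltonian symmetry in \cite{pp}.

For $n=2$ we obtain only the compact statements, by a separate argument based on \cite{boy,der}; see \cite{pon} for related results on bihermitian surfaces. When $D$ has reducible holonomy, we add nothing to the holomorphy statement of \cite{mp}.

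\section{Conformally related K\"ahler metrics}\label{local}

In this section $n\ge3$. We first describe the exceptional family. Let $h=q^{-2}(dx^2+dy^2+dq^2)$ be the hyperbolic metric on the half-space $q>0$, oriented by $dx\wedge dy\wedge dq$, and let $V>0$ be a function on an open subset $B$ of it. Let $(N,g_N,J_N,\omega_N)$ be almost Hermitian of real dimension $2n-4$, and let $\eta$ be a connection form on $N\times B\times\RM\to N\times B$. Set
\begin{equation}\label{ans}
g=q^2g_N+V(dx^2+dy^2+dq^2)+q^2V^{-1}\eta^2=q^2(g_N+Vh+V^{-1}\eta^2).
\end{equation}
Define $J$ to be $J_N$ on the horizontal lift of $TN$, with $Jdx=dy$ and $Jdq=qV^{-1}\eta$. Here and below, vectors and $1$-forms are identified by $g$.

\begin{elem}\label{lans}
Assume that $d\eta=2\omega_N+\Xi$, where $\Xi=A_1\,dy\wedge dq+A_2\,dq\wedge dx+A_3\,dx\wedge dy$. Then $(g,J)$ is K\"ahler if and only if $N$ is K\"ahler and $\Xi=*_hdV$. In this case $V$ is $h$-harmonic.
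\end{elem}

\begin{proof}
The $(1,0)$-forms are generated by those of $N$, by $dx+i\,dy$ and by $q^{-1}Vdq+i\eta$. The differential of the last one has no $(0,2)$-part exactly when $qA_1=V_x$ and $qA_2=V_y$. Next, $\omega=q^2\omega_N+V\,dx\wedge dy+q\,dq\wedge\eta$, so
$$d\omega=q^2d\omega_N+(V_q-qA_3)\,dq\wedge dx\wedge dy.$$
The three equations on the $A_i$ say that $\Xi=*_hdV$. Harmonicity follows from $d^2\eta=0$.
\end{proof}

\begin{ede}\label{hyp}
A K\"ahler structure is of \emph{hyperbolic type} if it is locally given by \eqref{ans}, with $N$ K\"ahler and $d\eta=2\omega_N+*_hdV$.
\end{ede}

Neither $q^{-2}g$ nor the equation for $\eta$ depends on the choice of oriented half-space coordinates. Each point at infinity of hyperbolic space therefore gives a K\"ahler metric conformal to $g$. One of these is $(x^2+y^2+q^2)^{-2}g$.

From now on, $(g,J)$ and $(g'=u^{-2}g,I)$ are K\"ahler structures on $M$, and $u>0$ is non-constant. We write $\la\cdot,\cdot\ra$ for $g$ and $\nabla$ for its Levi-Civita connection. We put $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$, and $\la A,A'\ra=-\frac12\mathrm{tr}(AA')$ for skew-symmetric endomorphisms. Set
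$$\zeta=du,\qquad \tau=du/u,\qquad f=|\zeta|^2/2u,\qquad E=I-J,\qquad K=-E\zeta,$$
and define a symmetric tensor $S$ by
\begin{equation}\label{S}
\nabla_X\zeta=fX+uSX,\qquad\text{so that}\qquad df=S\zeta.
\end{equation}
With $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the conformal change formulas give
\begin{align}
\nabla_XI&=X\wedge I\tau+IX\wedge\tau,\label{dI}\\
R'_{X,Y}&=R_{X,Y}-SX\wedge Y-X\wedge SY.\label{RR}
\end{align}
Extend all tensors $\CM$-linearly. Let $X,Y$ be of type $(1,0)$ for $J$, and let $Z,W$ be both of type $(1,0)$ or both of type $(0,1)$ for $I$. Then $R_{X,Y}=0$ and $\la R'_{X,Y}Z,W\ra=0$, whence
\begin{equation}\label{key}
S(X,Z)\la Y,W\ra+\la X,Z\ra S(Y,W)=S(Y,Z)\la X,W\ra+\la Y,Z\ra S(X,W).
\end{equation}

Where $\tau\ne0$, let $e=\tau/|\tau|$, let $\Pi$ be the orthogonal projection onto the plane $P=\mathrm{span}(e,Ie)$, and let $\hI=I-2e\wedge Ie$. Thus $\hI$ is the complex structure obtained by reversing $I$ on $P$. By \eqref{S} and \eqref{dI},
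\begin{equation}\label{dz}
\nabla(J\zeta)=fJ+uJS,\qquad\nabla(I\zeta)=-f\hI+uIS.
\end{equation}
Also, $\nabla_Xe$ is the component of $\frac12|\tau|X+|\tau|^{-1}SX$ orthogonal to $e$. Together with \eqref{dI}, this gives
\begin{equation}\label{dhat}
\nabla_X\hI=-2|\tau|^{-1}(Y\wedge Ie+e\wedge IY),\qquad Y:=SX-\Pi SX.
\end{equation}

Let $L_\pm=\ker(I\mp J)$ and $H=(L_+\oplus L_-)^\perp$. These spaces are invariant under $I$ and $J$. We have $H=0$ if $I$ and $J$ commute, and $\dim_\RM H\ge4$ otherwise. We shall use two standard facts about pairs of orthogonal complex structures. If they induce opposite orientations, their sum has a kernel. In real dimension four, they commute if their orientations are opposite, and their anticommutator is scalar if their orientations agree.

\begin{elem}\label{comm}
On a connected open set where $\tau\ne0$ and $[I,J]=0$, we have $\hI=\pm J$ and $S=s\Pi$ for some function $s$.
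\end{elem}

\begin{proof}
Here $TM=L_+\oplus L_-$ is a smooth splitting. If $Y,Z$ are sections of the same summand, differentiating $(I\mp J)Y=0$ gives $\la(\nabla_XI)Y,Z\ra=0$. If this summand has rank at least four, take a unit $Z$ orthogonal to $Y$ and $IY$, and $X=Z$. Then \eqref{dI} gives $\la I\tau,Y\ra=0$. So $\tau$ is orthogonal to every summand of rank at least four. Since $n\ge3$ there is such a summand, and the other one must be $P$. Hence $\hI=\pm J$.

By \eqref{dhat}, $S$ takes values in $P$. Apply \eqref{key} with $X=Z\in P\otimes\CM$ and $Y=\bar W\in P^\perp\otimes\CM$. We get $S(X,X)=0$ for $X$ of type $(1,0)$, so $S$ is scalar on $P$.
\end{proof}

\begin{elem}\label{alg}
At a point where $[I,J]\ne0$ and $S\ne0$, after replacing $I$ by $-I$ if necessary, we have $L_-=0$, $\dim_\RM H=4$ and $S=E\alpha$. Here $\alpha$ is skew-symmetric, vanishes on $L_+$ and commutes with $I$ and $J$.
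\end{elem}

\begin{proof}
Consider the pairings defined by $g$ and $S$ on $T^{1,0}_J\times T^{0,1}_{\pm I}$. The first has left kernel $L_\mp^{1,0}$, hence rank
$$r_\pm=\dim_\CM L_\pm+\dim_\CM H\ge2.$$
Fix a sign, and choose bases $X_i$, $Z_j$ such that $g_{ij}=\la X_i,Z_j\ra$ equals $1$ for $i=j\le r_\pm$ and $0$ otherwise. Put $s_{ij}=S(X_i,Z_j)$. Equation \eqref{key} for $X_k,X_i,Z_k,Z_j$ reads
$$s_{ij}=-s_{kk}\,g_{ij}\qquad(k\le r_\pm,\ \ i\ne k,\ \ j\ne k).$$
Thus $s_{ij}=0$ for $i>r_\pm$. If $r_\pm\ge3$, all $s_{ij}$ vanish: the off-diagonal ones directly, and the diagonal ones because any two of $s_{11},\dots,s_{r_\pm r_\pm}$ are opposite.

Since $S\ne0$, we may assume $r_-=2$. Then $L_-=0$, $\dim_\CM H=2$ and $r_+=n\ge3$. Therefore $S$ vanishes on $T^{1,0}_J\times T^{0,1}_I$, which means $SJ=-IS$. It also vanishes on $L_+^{1,0}\times T^{1,0}_I$, so $SL_+=0$. Transposing the first relation gives $SI=-JS$. Now $E$ is invertible on $H$ and satisfies the same relations, $EJ=-IE$ and $EI=-JE$. So $\alpha=E^{-1}S$, extended by zero on $L_+$, commutes with $I$ and $J$, hence with $E$. It is skew-symmetric because $S$ is symmetric.
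\end{proof}

\begin{elem}\label{cod}
In the situation of Lemma \ref{alg}, $\tau\in H$.
\end{elem}

\begin{proof}
The conclusions of Lemma \ref{alg} hold near the point, with the same sign. Let $v$ be the $L_+$-component of $\tau$, and let $X,Y\in H$. We compute $\la R_{X,Y}\tau,Jv\ra$ in two ways.

For a section $w$ of $L_+$, differentiating $Ew=0$ and using \eqref{dI} gives
\begin{equation}\label{Ew}
E\nabla_Xw=-(\nabla_XI)w=\la I\tau,w\ra X+\la\tau,w\ra IX.
\end{equation}
For $w=Jv$ this equals $|v|^2X$. Since $Sw=0$, we get $(\nabla_X(uS))w=-u\alpha E\nabla_Xw=-u|v|^2\alpha X$. By \eqref{S},
$$R_{X,Y}\zeta=(\nabla_X(uS))Y-(\nabla_Y(uS))X+df(X)Y-df(Y)X,$$
and therefore
\begin{equation}\label{one}
\la R_{X,Y}\tau,Jv\ra=-2|v|^2\la\alpha X,Y\ra.
\end{equation}

On the other hand, $R$ commutes with $J$ and $R'$ commutes with $I$. By \eqref{RR}, $R_{X,Y}$ and $R'_{X,Y}$ agree on $L_+$, so $R_{X,Y}$ preserves $L_+$. Hence $\la R_{X,Y}\tau,Jv\ra=\la R_{X,Y}v,Jv\ra$. Next, $R'_{v,X}=R_{v,X}-v\wedge SX$, and the identity $R'_{v,X}Iv=IR'_{v,X}v$ becomes
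$$ER_{v,X}v=|v|^2ISX=-|v|^2EJ\alpha X.$$
It follows that $\la R_{v,X}Jv,Y\ra=|v|^2\la\alpha X,Y\ra$. The first Bianchi identity now gives
$$\la R_{X,Y}v,Jv\ra=\la R_{v,X}Jv,Y\ra-\la R_{v,Y}Jv,X\ra=2|v|^2\la\alpha X,Y\ra.$$
Since $\alpha\ne0$, comparison with \eqref{one} shows that $v=0$.
\end{proof}

We are led to the following condition, in which $\alpha=0$ is allowed:
\begin{itemize}
\item[(H)] $L_-=0$, $\dim_\RM H=4$, $0\ne\tau\in H$, and $S=E\alpha$ with $\alpha$ skew-symmetric, zero on $L_+$ and commuting with $I$ and $J$.
\end{itemize}
Under (H), $I$ and $J$ induce the same orientation, and $IJ+JI=-2a\,\id$ on $H$ with $|a|<1$. Thus
$$\la I,J\ra=n-2+2a,\qquad\la\hI,J\ra=n-2,\qquad E^2|_H=-2(1-a)\id.$$
Moreover $\alpha|_H$ is anti-self-dual, so its square is scalar.

\begin{elem}\label{normal}
On an open set where {\rm (H)} holds, $(g,J)$ is of hyperbolic type, with $u=x^2+y^2+q^2$, $2q^2=u(1-a)$ and $V=2/f$.
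\end{elem}

\begin{proof}
By \eqref{dI}, $d\la I,J\ra=[I,J]\tau$, so $da=-a\tau-JI\tau$. Define $q,\rho>0$ by $2q^2=u(1-a)$ and $2\rho^2=u(1+a)$. Put $Z=(I+J)\zeta$ and $V=2/f$. Then
$$2Jd(q^2)=K,\qquad2Jd(\rho^2)=Z,\qquad|K|^2=8fq^2,\qquad|Z|^2=8f\rho^2,$$
and $Z$ is orthogonal to $K$ and $JK$. Hence $dq,Jdq,d\rho,Jd\rho$ form an orthogonal frame of $H$, each of squared length $1/V$.

\emph{The coordinates $x,y$.} On $H$, $\hI$ has the opposite orientation and commutes with $I$ and $J$. So $\hI Z=-(I+J)I\zeta=-JZ$, and $J-\hI=2Z\wedge JZ/|Z|^2$. By \eqref{dz},
$$\nabla Z=f(J-\hI)+u(I+J)E\alpha.$$
The last term is symmetric, being a product of the commuting skew-symmetric endomorphisms $(I+J)E$ and $\alpha$. Thus
$$dZ=\frac{Z\wedge JZ}{2\rho^2}=d\log\rho^2\wedge Z.$$
So $Jd\log\rho=Z/4\rho^2$ is closed, locally equal to $d\phi$. The function $x+iy=\rho e^{i\phi}$ is holomorphic, and $u=x^2+y^2+q^2$. With $\eta=q^{-1}VJdq=4K/|K|^2$, we have
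$$g|_H=V(dx^2+dy^2+dq^2)+q^2V^{-1}\eta^2.$$

\emph{The base $N$.} By \eqref{Ew}, $L_+$ is parallel along $H$, so $H$ is integrable. For sections $w,w'$ of $L_+$, \eqref{dI} gives $E\nabla_ww'=-\la w,w'\ra I\tau-\la Jw,w'\ra\tau$. Note that $E^{-1}I\tau=d\log q$. For a section $X$ of $H$, the $L_+$-component of $\nabla_wX$ is therefore
$$X(\log q)\,w+\la X,E^{-1}\tau\ra Jw.$$
So $q^{-2}g|_{L_+}$ and $J|_{L_+}$ descend to an almost Hermitian structure on the local leaf space $N$ of $H$.

\emph{The form $\eta$.} By \eqref{dz}, $\nabla K=f(\hI+J)+2u(1-a)\alpha$ is skew-symmetric, so $K$ is Killing. It preserves $u$, hence $f$. Since $df=S\zeta\in H$, it follows that $V$ depends only on $x,y,q$. Moreover $\Lie_K\eta=0$ and $\eta(K)=4$, so $\eta$ is a connection form. The endomorphism $\nabla K$ preserves $H$ and equals $2fJ$ on $L_+$, and $d|K|^2\in H$. Hence $d\eta=2\omega_N+\Xi$, with $\Xi\in\Lambda^2H$ annihilated by $K$. Lemma \ref{lans} now applies.
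\end{proof}

We can now assemble these local pictures. The metrics need not be analytic, so we must show that the different types cannot coexist.

\begin{ath}\label{pairs}
Let $(g,J)$ and $(u^{-2}g,I)$ be K\"ahler structures on a connected manifold of complex dimension $n\ge3$, with $u$ non-constant. After replacing $I$ by $-I$ if necessary, one of the following holds.
\begin{itemize}
\item[(a)] \emph{Cone case.} $S\equiv0$, $f$ is a positive constant and $\nabla\zeta=f\,\id$.
\item[(b)] \emph{Calabi case.} $S\not\equiv0$, the set $\{\tau\ne0\}$ is dense, and on it $\hI=J$ and $S=s\Pi$.
\item[(c)] \emph{Hyperbolic case.} $S\not\equiv0$ and {\rm(H)} holds on a dense open set. There $(g,J)$ is of hyperbolic type and $u=x^2+y^2+q^2$.
\end{itemize}
In cases {\rm(b)} and {\rm(c)}, $K$ is a non-trivial Killing field of $g$ preserving $u$. At each of its zeros, the non-zero eigenvalues of $\nabla K$ are $\pm i\mu$ for a single $\mu>0$.
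\end{ath}

\begin{proof}
If $S\equiv0$, then (a) follows from \eqref{S}. Assume $S\not\equiv0$, and consider $\kappa=\la\hI,J\ra$ on $\Omega_0=\{\tau\ne0\}$. The following three open subsets have dense union in $\Omega_0$:
\begin{itemize}
\item the interior of $\{S=0\}$, where $d\kappa=0$ by \eqref{dhat};
\item the interior of $\{[I,J]=0\}$, where $\kappa=\pm n$ by Lemma \ref{comm};
\item the set $\{S\ne0,\ [I,J]\ne0\}$, where (H) holds for $I$ or $-I$ by Lemmas \ref{alg} and \ref{cod}, so that $\kappa=\pm(n-2)$.
\end{itemize}
So $\kappa$ is locally constant on $\Omega_0$. As $S$ vanishes in the interior of $\{\tau=0\}$, some component $\Omega$ of $\Omega_0$ meets the second or the third set. Up to the sign of $I$, there are two possibilities.

If $\kappa=n$ on $\Omega$, then $\hI=J$ there, and Lemma \ref{comm} gives $S=s\Pi$.

Otherwise $\kappa=n-2$ on $\Omega$, and $\hI$, $J$ induce opposite orientations. Then $Q=\ker(\hI+J)$ is non-zero and $|\hI-J|^2=4$. Hence $Q$ is a real plane and $\hI=J$ on $Q^\perp$. Consequently $I=J$ on $(P+Q)^\perp$. By Lemma \ref{comm}, $[I,J]\ne0$ on a dense open subset of $\Omega$. On this subset $H=P+Q$, and Lemma \ref{alg} shows that (H) holds.

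In both situations, \eqref{dz} gives
\begin{equation}\label{dK}
\nabla K=f(\hI+J)-uES\quad\text{on }\Omega.
\end{equation}
The term $-uES$ equals $2usJ\Pi$ in the first situation, and $2u(1-a)\alpha$ on a dense set in the second. It is skew-symmetric, so $K$ is Killing on $\Omega$. It is not identically zero there, since $E\tau\neq0$ on a dense subset.

The field $K$ is smooth on $M$ and vanishes on $\partial\Omega$, where $\tau=0$. The field equal to $K$ on $\Omega$ and to zero elsewhere is thus locally Lipschitz, and satisfies the Killing equation almost everywhere. By elliptic regularity it is a smooth Killing field. A non-trivial Killing field cannot vanish on an open set, so $\Omega$ is dense and $\Omega=\Omega_0$. This proves (b) or (c), and shows that $K$ is Killing on $M$. Also $K(u)=-\la E\zeta,\zeta\ra=0$.

Finally, let $p$ be a zero of $K$, so that $(\nabla K)_p\ne0$. The skew-symmetric endomorphisms $A$ with $A^3=-\mu^2A$ for some $\mu\ge0$ form a closed set. This set contains $-uES$ at a dense set of points, hence at $p$. If $\tau_p=0$, then $f(p)=0$, and the claim follows from \eqref{dK} by continuity. If $\tau_p\ne0$, we are in case (c). The identities $|K|^2=2(1-a)|\zeta|^2$ and $|E|^2=4(1-a)$ then give $E_p=0$. So $(\nabla K)_p=f(\hI+J)$, whose eigenvalues are $0$ and $\pm2if(p)$.
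\end{proof}

\section{Conformal vector fields on arbitrary LCK manifolds}

A conformal vector field is affine for $D$ exactly when it is homothetic for the local K\"ahler metrics. Theorem \ref{pairs} determines where this can fail.

\begin{ath}\label{fields}
Let $(M,c,J,D)$ be a connected LCK manifold with $n\ge3$, not necessarily compact, complete or strict. Suppose that there is no dense open set on which the local K\"ahler metrics are of hyperbolic type. Then every conformal vector field is affine. If moreover $\mathrm{Hol}_0(D)$ is irreducible and $M$ is not LCHK, then every conformal vector field is holomorphic.
\end{ath}

\begin{proof}
We work on $\tilde M$ with its K\"ahler metric $g$. Suppose $\Lie_\xi g=\psi g$ with $\psi$ non-constant. Let $U$ be a connected, relatively compact open set on which $\psi$ is non-constant. Such sets cover $\tilde M$, so it suffices to show that $g$ is of hyperbolic type on a dense open subset of $U$.

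For small $t$, the flow of $\xi$ pulls $(g,J)$ back to K\"ahler structures $(u_t^{-2}g,I_t)$ on $U$. These are pairwise non-homothetic: if $\psi(p)\ne\psi(p')$, then $u_t(p)/u_t(p')$ has non-zero derivative at $t=0$. Apply Theorem \ref{pairs} to $(g,J)$ and $(u_t^{-2}g,I_t)$, for small $t\neq0$. Case (b) is excluded, since it gives $|\la I_t,J\ra|=n-2$, whereas $\la I_t,J\ra$ is close to $n$. If (c) occurs for some $t$, we are done.

Otherwise (a) holds for two distinct values $t_1,t_2$. The corresponding fields $\xi_j=\zeta_{t_j}/f_{t_j}$ satisfy $\nabla\xi_j=\id$ and $|\xi_j|^2=2u_{t_j}/f_{t_j}$. As $u_{t_1}/u_{t_2}$ is not constant, $\xi_1-\xi_2$ is a non-zero parallel field. So $U$ is locally a K\"ahler product $\CM\times M'$. The component $\xi'$ of $\xi_1$ along $M'$ satisfies $\nabla\xi'=\id$ on $M'$, and is non-zero on a dense open set. There $M'$ is locally the cone over a Sasakian manifold, with radius $q=|\xi'|$. Its metric is thus $dq^2+q^2(g_N+\eta^2)$, with $N$ K\"ahler and $d\eta=2\omega_N$. This gives \eqref{ans} with $V=1$.

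The last assertion follows by the argument of \cite[Lemma 2.1]{mo}. If $\xi$ is conformal and affine, then $\Lie_\xi J$ is $D$-parallel, skew-symmetric and anticommutes with $J$. By irreducibility its square is scalar, so it either vanishes or defines an LCHK structure.
\end{proof}

\begin{ere}\label{exfields}{\rm
The exception is necessary. In \eqref{ans}, let $V$ be invariant under a Killing field $X$ of $h$ which does not fix the point $q=\infty$. For instance, take a Green function, and a rotation about a non-vertical geodesic through its pole. Since $X$ preserves $*_hdV$, it lifts locally to a field $\xi$ preserving $\eta$ and $q^{-2}g$. Then $\Lie_\xi g=2X(\log q)\,g$, and $X(\log q)$ is not constant. So $\xi$ is conformal but not affine, and hence not holomorphic. The K\"ahler manifold $N$ is arbitrary.}
\end{ere}

\section{Conformal transformations of compact LCK manifolds}

On a compact manifold, Theorem \ref{pairs} has a cohomological consequence. The case where one of the two Lee classes vanishes is contained in \cite{mmp}.

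\begin{ath}\label{lee}
On a compact conformal manifold of real dimension $2n\ge6$, two LCK structures with different minimal Weyl connections have opposite Lee classes.
\end{ath}

\begin{proof}
Let $(g,J)$ and $(g'=u^{-2}g,I)$ be the corresponding K\"ahler structures on $\tilde M$; the function $u$ is non-constant. For a deck transformation $\gamma$, write $\gamma^*g=\chi_1(\gamma)g$ and $\gamma^*g'=\chi_2(\gamma)g'$. We must show that $\chi=\sqrt{\chi_1\chi_2}$ is trivial.

Say that a tensor $A$ has \emph{weight} $m$ if $\gamma^*A=\chi(\gamma)^mA$ for all $\gamma$. We have $\gamma^*u=\sqrt{\chi_1(\gamma)/\chi_2(\gamma)}\,u$. So $\bar g=g/u$ has weight $1$, while the function $f$, the vector fields $\zeta$ and $K$, and the endomorphism $\nabla K$ have weight $-1$. In case (a) of Theorem \ref{pairs}, $f$ is a non-zero constant, so $\chi=1$. Three cases remain.

\emph{Case {\rm(b)} or {\rm(c)}, and $K$ has a zero.} The function
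$$\lambda=\big(\bar g(K,K)^2+|\nabla K|^2\big)^{1/2}$$
has weight $-1$ and is preserved by $K$. It is positive, since $K$ and $\nabla K$ have no common zero. The metric $\lambda\bar g$ descends to $M$, so it is complete. As $K$ is Killing for this metric, $K$ is complete. At the zero, the differential of its flow is $\exp(t\nabla K)$, which is the identity exactly for $t\in(2\pi/\mu)\mathbb Z$. An isometry is determined by its $1$-jet at a point, so the flow has minimal period $2\pi/\mu$. The field $\gamma^*K=\chi(\gamma)^{-1}K$ has the same minimal period, whence $\chi(\gamma)=1$.

\emph{Case {\rm(b)}, and $K$ has no zero.} Then $f>0$. The field $X=\zeta/2f$ has weight $0$, so it has a complete flow $\Phi_t$, which descends to $M$. Since $X(\log u)=1$, this flow identifies $\tilde M$ with $\RM\times u^{-1}(1)$, and the level sets of $u$ are connected. As $df=s\zeta$, the function $f$ depends only on $u$. By \eqref{S},
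$$\mathrm{div}_gX=\frac{2nf+2us}{2f}-\frac{2ufs}{2f^2}=n,$$
so $X$ preserves $\vol_{\bar g}=u^{-n}\vol_g$. Given $\gamma$, choose $t$ with $\gamma^*u=e^tu$. Then $\Phi_t^*f=\gamma^*f=\chi(\gamma)^{-1}f$. The volume form $f^n\vol_{\bar g}$ descends to $M$, and $\Phi_t$ multiplies it by $\chi(\gamma)^{-n}$. Since the total volume is preserved, $\chi(\gamma)=1$.

\emph{Case {\rm(c)}, and $K$ has no zero.} Extend $a$ to $\tilde M$ by $\la I,J\ra=n-2+2a$, and put $q^2=u(1-a)/2$. Since $|K|^2=8fq^2$, both $f$ and $q^2$ are positive. The metric $k=q^{-2}g$ and the function $V=2/f$ are smooth and have weight $1$. On a dense open set, $k$ is locally $g_N+Vh+V^{-1}\eta^2$. Its Laplacian acts on functions of $x,y,q$ as $V^{-1}\Delta_h$. By Lemma \ref{lans} and continuity, $V$ is $k$-harmonic on $\tilde M$. The form $V^{-n}*_kdV$ has weight $0$, and
$$d(V^{-n}*_kdV)=-nV^{-n-1}|dV|_k^2\,\vol_k.$$
By Stokes' theorem on $M$, $V$ is constant. As $V$ has weight $1$, we get $\chi=1$.
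\end{proof}

\begin{elem}\label{two}
If $(M,c,J,D)$ is a compact strict LCK manifold with $n\ge2$, then $c$ has at most two minimal Weyl connections.
\end{elem}

\begin{proof}
Suppose there are three, one of them being $D$. If $n\ge3$, their Lee classes are pairwise opposite by Theorem \ref{lee}. They therefore vanish, contradicting strictness.

Let $n=2$. The surface $(M,J)$ carries no K\"ahler metric \cite{vai}, so $b_1(M)$ is odd \cite{bhpv}. Two of the three complex structures induce the same orientation; rename them $J$ and $I$. We claim that the self-dual Weyl tensor $W^+$ of this orientation vanishes.

On a K\"ahler surface, $W^+$ vanishes exactly where the scalar curvature does, and elsewhere the K\"ahler form spans its only one-dimensional eigenspace \cite{der}. So if $W^+\not\equiv0$, then $I=\pm J$ on some connected open subset of $\tilde M$. By \eqref{dI}, which also holds for $n=2$, $u$ equals a constant $u_0$ there. By \eqref{dI} again, $uI\mp u_0J$ is a conformal Killing $2$-form. Such a form is determined by a finite jet at one point \cite{sem}, so it vanishes identically. Then $u$ is constant, which is false. This proves the claim.

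A compact anti-self-dual Hermitian surface with odd $b_1$ is of class VII \cite{boy}. Hence $b_1=1$, the Euler characteristic is $b_2$, and the signature is $-b_2$. If the third complex structure has the opposite orientation, it satisfies $c_1^2=5b_2$. A surface with $c_1^2>0$ is projective \cite{bhpv}, so $b_2=0$, and the signature formula gives $W^-\equiv0$. In either event, the three K\"ahler metrics $g_0,g_1,g_2$ on $\tilde M$ are scalar-flat.

Since $b_1=1$, we may number their characters so that $\chi_1=\chi_0^t\chi_2^{1-t}$ with $0\le t\le1$. Write $g_j=v_j^2g_1$. By scalar-flatness, the positive functions $v_0$ and $v_2$ are $g_1$-harmonic. The function $v=v_0^tv_2^{1-t}$ descends to $M$ and satisfies
$$\mathrm{div}\,\mathrm{grad}\,v=-t(1-t)\,v\,|d\log(v_0/v_2)|^2\le0.$$
It attains its minimum, so it is constant. Then one of $v_0$, $v_2$, $v_0/v_2$ is constant, and two of the connections coincide, a contradiction.
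\end{proof}

This leads to the main result.

\begin{ath}\label{main}
Let $(M,c,J,D)$ be a compact strict LCK manifold of complex dimension $n\ge2$.
\begin{itemize}
\item[(i)] The subgroup $\Conf_D(M,c)$ has index at most two in $\Conf(M,c)$, and its elements are isometries of the Gauduchon metric.
\item[(ii)] If $\mathrm{Hol}_0(D)$ is irreducible and $M$ is not LCHK, then $\Conf_D(M,c)$ is the group of all holomorphic or anti-holomorphic conformal transformations.
\item[(iii)] If $n\ge3$, every $\varphi\in\Conf(M,c)$ satisfies $\varphi^*[\theta]=\pm[\theta]$, with the plus sign if and only if $\varphi\in\Conf_D(M,c)$. In particular, $\Conf_D(M,c)$ contains every conformal transformation homotopic to the identity.
\end{itemize}
\end{ath}

\begin{proof}
For conformal $\varphi$, the structure $(c,\varphi^*J)$ is LCK, with connection $\varphi^*D$ and Lee class $\varphi^*[\theta]$. By Lemma \ref{two}, the orbit of $D$ has at most two elements. If $\varphi^*D=D$, then $\varphi$ multiplies the Gauduchon metric by a constant, which equals $1$ since the volume is finite. This proves (i).

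A holomorphic or anti-holomorphic conformal map preserves $D$, because $c$ and $\pm J$ determine $D$. Conversely, under the hypotheses of (ii), every affine transformation is holomorphic or anti-holomorphic by \cite[Lemma 2.1]{mo}.

For (iii), if $\varphi^*D=D$ then $\varphi^*[\theta]=[\theta]$. Otherwise Theorem \ref{lee} gives $\varphi^*[\theta]=-[\theta]\ne[\theta]$.
\end{proof}

\begin{ere}\label{sharp}{\rm
Part (i) is optimal in every dimension. Let $\eta$ be the contact form of $S^{2n-1}\to\CM P^{n-1}$, normalized by $d\eta=2\omega_{FS}$. Let $F(t)$ be positive, even, periodic and non-constant. On $S^1\times S^{2n-1}$, consider
$$g=g_{FS}+F^{-1}dt^2+F\eta^2,\qquad\omega_\pm=\omega_{FS}\pm dt\wedge\eta.$$
Both almost complex structures are integrable, because the $(1,0)$-forms $F^{-1}dt\pm i\eta$ have differentials of type $(1,1)$. They are LCK, with Lee forms $\mp2dt$. The $g$-isometry $\sigma:t\mapsto-t$ exchanges them, so the index is two.

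Suppose $\sigma$ preserved the Gauduchon metric $e^\psi g$ of $\omega_+$. Then both $d\psi-2dt$ and $d\psi+2dt$ would be co-closed for this metric. So $\psi$ would be constant and $dt$ would be co-closed for $g$. This means $F'=0$, a contradiction.}
\end{ere}

On Vaisman manifolds the two possible Gauduchon metrics coincide. The isometry statement of \cite{mo} therefore extends to the full group.

\begin{ecor}\label{vai}
Every conformal transformation $\varphi$ of a compact Vaisman manifold $(M,g,J)$ is an isometry of $g$ and satisfies $\varphi^*\theta=\pm\theta$.
\end{ecor}

\begin{proof}
The structure is strict, because $\theta$ is harmonic and non-zero. Locally, $g$ is a product $dt^2+g_W$, with $\theta$ a constant multiple of $dt$ and $J$ invariant under translations in $t$. The reflections in $t$ carry $J$ to the globally defined complex structure obtained by reversing $J$ on $\mathrm{span}(\theta,J\theta)$. This structure is LCK for $g$, with Lee form $-\theta$. By Lemma \ref{two}, we have found all the minimal Weyl connections of $[g]$, and $g$ is the Gauduchon metric of both. Hence $\varphi^*g$ is a constant multiple of $g$, and equals $g$ by comparison of volumes. Finally, $\varphi$ permutes the two connections, so $\varphi^*\theta=\pm\theta$.
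\end{proof}

\end{document}
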